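\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\underline u}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A barrier proof of regularity in polytopes]
{A barrier proof of global regularity for the Monge-Amp\`ere equation in convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

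\begin{abstract}
We give a short proof of the theorems of Huang and Shen on global $C^{1,1}$, $C^2$ and $C^{2,\alpha}$ regularity for the Monge-Amp\`ere equation in convex polytopes. One explicit family of barriers replaces the Liouville theorems, the blow-up arguments and the inductions over faces.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundary regularity of convex solutions of
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded convex polytope and $f>0$. Solutions are taken in Alexandrov's sense and are continuous on $\Ob$.

In smooth uniformly convex domains, global $C^{2,\alpha}$ estimates go back to Ivochkina, Krylov and Caffarelli-Nirenberg-Spruck; see \cite{CNS}. Trudinger-Wang \cite{TW} proved them for H\"older continuous $f$, and Savin \cite{S} found a pointwise version. Guan-Spruck \cite{GS} and Guan \cite{G} showed that, for smooth data, a sub-solution can take the place of convexity of the domain. For domains with corners, Le and Savin obtained the following.

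\begin{thmA}[{\cite[Theorem 1.1]{LS}}]
Let $\Omega\subset\R^2$ be a convex polygon, $0<f\in C^\beta(\Ob)$ and $\varphi\in C^{2,\beta}(\partial\Omega)$. If \eqref{MA} has a convex strict sub-solution in $C^2(\Ob)$, then $u\in C^{2,\alpha}(\Ob)$ for some $\alpha>0$.
\end{thmA}

Huang and Shen \cite{HS} treated all dimensions, and our purpose is to give a simpler proof of their two main theorems. We use the following notation.

\begin{itemize}
\item $\Omega=\{\ell_1>0,\dots,\ell_N>0\}$, where $\ell_i$ is affine with unit gradient $\nu_i$, and the sets $F_i=\Ob\cap\{\ell_i=0\}$ are the distinct \textbf{facets}.
\item A \textbf{ridge} is a closed $(n-2)$-dimensional face $G=F_i\cap F_j$.
\item $\Gamma_k$ is the union of the faces of dimension at most $k$, and $\Gamma_{-1}=\emptyset$. Thus $\Gamma_{n-2}$ consists of the points on at least two facets, and $\Gamma_{n-3}$ of those on at least three.
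\item $d(x)=\dist(x,\Gamma_{n-2})$ and $\Omega_r(x)=\Omega\cap B_r(x)$.
\end{itemize}

\begin{definition}[\textbf{A-condition}, \cite{HS}]
For a matrix $A>0$ and a ridge $G=F_i\cap F_j$, let $\theta_G(A)\in(0,\pi)$ be the dihedral angle of $A^{1/2}\Omega$ along $A^{1/2}G$, that is,
\[
\cos\theta_G(A)=-\frac{A^{-1/2}\nu_i\cdot A^{-1/2}\nu_j}{|A^{-1/2}\nu_i|\,|A^{-1/2}\nu_j|}.
\]
A function $v$ satisfies the \emph{A-condition} at $y\in\Gamma_{n-2}$ if $D^2v(y)>0$ and $\theta_G(D^2v(y))\le\pi/2$ for every ridge $G\ni y$. The condition is \emph{strong} if all these angles are less than $\pi/2$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{T1}
Let $\beta\in(0,1)$, $0<f\in C^\beta(\Ob)$ and $\varphi\in C^{2,\beta}(\Ob)$. Suppose that a convex function $\uu\in C^2(\Ob)$ satisfies $\det D^2\uu\ge f$ in $\Ob$ and $\uu=\varphi$ on $\partial\Omega$. Then the convex solution $u$ of \eqref{MA} belongs to $C^{1,1}(\Ob)\cap C^2(\Ob\setminus\Gamma_{n-3})$. It belongs to $C^2(\Ob)$ if, at every point of $\Gamma_{n-3}$,
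\begin{itemize}
\item[(C1)] $\det D^2\varphi=f$, and
\item[(C2)] the A-condition holds for $\varphi$.
\end{itemize}
\end{theorem}

By \emph{the data} we mean $\Omega$, $\beta$, $\|1/f\|_{L^\infty(\Omega)}$, $\|f\|_{C^\beta(\Ob)}$, $\max_i\|\varphi\|_{C^{2,\beta}(F_i)}$ and $\|\uu\|_{C^2(\Ob)}$.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{T2}
In the setting of Theorem \ref{T1}, assume \textup{(C1)} and
\begin{itemize}
\item[(C3)] the strong A-condition holds for $\varphi$ on $\Gamma_{n-3}$.
\end{itemize}
Assume also one of the following:
\begin{itemize}
\item[(C4)] $\det D^2\uu>f$ on $\Gamma_{n-2}\setminus\Gamma_{n-3}$;
\item[(C5)] the strong A-condition holds for $\uu$ on $\Gamma_{n-2}\setminus\Gamma_{n-3}$.
\end{itemize}
Then $u\in C^{2,\alpha}(\Ob)$, with $\alpha\in(0,\beta)$ determined by the data and a positive lower bound for
\[
\varepsilon_0=\min_G\,\min_{y\in G}\,\max\Big\{\det D^2\uu(y)-f(y),\ \frac\pi2-\theta_G(D^2\uu(y))\Big\}.
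\]
The norm $\|u\|_{C^{2,\alpha}(\Ob)}$ is bounded in terms of these quantities and the modulus of continuity of $D^2\uu$.
\end{theorem}

\begin{remark}
Two choices of $\varepsilon_0$ are given in \cite{HS}; ours equals the second and is at least the first. The modulus of continuity of $D^2\uu$ is not listed in \cite[Theorem 1.2]{HS}, although it appears in Propositions 4.1, 4.2 and Theorem 5.1 there. Example \ref{ex} shows that the norm bound is false without it.
\end{remark}

The proof in \cite{HS} establishes Liouville theorems in wedges and cones, and applies them to blow-up limits, case by case and inductively over the faces. We work instead with $w=u-\uu$ in $\Omega$ itself. Convexity gives $0\le w\le C\ell_i\ell_j$. Near a point $y$ of the ridge $F_i\cap F_j$ we compare $w$ with
\[
\Big(a+(b-a)\frac{|x-y|^\gamma}{R^\gamma}\Big)\psi(x),
\]
where $\psi$ is $\ell_i\ell_j$ or a small perturbation of it. If $\gamma$ is small, the first factor behaves like a constant when we take the Hessian. Nevertheless it moves all the way from $b$ on $\partial B_R(y)$ to $a$ at $y$. A single comparison therefore turns a crude bound for $w$ into the sharp one. The same barrier proves Theorem \ref{T2} without using the continuity of $D^2u$. Apart from the comparison principle and linear theory, we quote only the interior estimate of Caffarelli and the flat case of Savin's boundary estimate. Both are also used in \cite{HS}.

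Several ingredients come from earlier work. The upper bound by convexity, and the fact that the mixed derivative at a corner is the larger root of a quadratic equation, are in \cite{LS,HS}. Section \ref{S2} is a quantitative form of \cite[Section 2]{HS}, and interpolation is used in \cite[Section 6]{HS}. Adding a small multiple of $\ell_i\ell_j$ minus a quadratic to $\uu$ is a step in \cite[Lemma 4.1]{HS}, akin to Serrin's corner lemma \cite{Se}. Homogeneous barriers in cones are classical \cite{M}, and small ones of degree $2+\alpha$ occur in \cite[Theorem 3.2]{HS}. What we add is that, with an explicit quadratic profile, such barriers need not be small.

Section \ref{S2} contains the $C^{1,1}$ estimate and Section \ref{S3} introduces the barriers. Theorem \ref{T1} is proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{T2} in Section \ref{S6}. An elementary interpolation lemma is left to the Appendix.

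\section{Global $C^{1,1}$ estimate}\label{S2}

From now on $f,\varphi,\uu,u$ are as in Theorem \ref{T1}, and $w=u-\uu$. Conditions (C1)--(C5) are assumed only where stated. Positive constants $c,C$ depend only on the data. In particular $cI\le D^2\uu\le CI$.

We first state the two quoted results. In both, $v$ is convex and continuous on the closure of its domain, and solves $\det D^2v=\tilde f$ with $\tilde f\ge1/M$ and $\|\tilde f\|_{C^\beta}\le M$. The constant $C_M$ depends only on $n,\beta,M$.

\begin{thmB}[{Savin \cite[Theorem 1.1, in the quantitative form of Section 7]{S}}]
Let the domain be $B^+=B_1\cap\{\xi_n>0\}$. Suppose that
\begin{itemize}
\item[(i)] $v\ge0=v(0)$, and there is no $\varepsilon>0$ with $v\ge\varepsilon\xi_n$ in $B^+$;
\item[(ii)] $M^{-1}|\xi|^2\le v\le M|\xi|^2$ on $\partial B^+\cap\{\xi_n\le1/M\}$;
\item[(iii)] $|v-p|\le M|\xi|^{2+\beta}$ on $\partial B^+\cap\{\xi_n=0\}$ for some quadratic form $p$.
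\end{itemize}
Then there is a quadratic form $P$ with $C_M^{-1}I\le D^2P\le C_MI$ and $\det D^2P=\tilde f(0)$ such that $|v-P|\le C_M|\xi|^{2+\beta}$ in $B^+\cap B_{1/C_M}$.
\end{thmB}

\begin{thmC}[{Caffarelli \cite{C1}, \cite[Theorem 2]{C2}}]
Let the domain be a convex set $S$ with $B_{1/M}\subset S\subset B_M$, and let $v$ be constant on $\partial S$. Then $\|D^2v\|_{C^\beta(B_{1/(2M)})}\le C_M$.
\end{thmC}

We also need one fact about polytopes. For every set $J$ of indices,
\begin{equation}\label{dist}
\dist\Big(x,\bigcap_{i\in J}F_i\Big)\le C\sum_{i\in J}\ell_i(x)\qquad\text{in }\Ob,
\end{equation}
where the distance to the empty set is read as $1$. Indeed, the left side is convex and the right side is affine, so it suffices to choose $C$ for the finitely many vertices.

\begin{lemma}\label{chord}
For all $i\ne j$ we have $0\le w\le C\ell_i\ell_j$ in $\Ob$. In particular $w\le Cd^2$.
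\end{lemma}

\begin{proof}
The comparison principle gives $w\ge0$. In the direction $e=\nu_i-\nu_j$, the function $\ell_i$ increases and $\ell_j$ decreases, both at the rate $1-\nu_i\cdot\nu_j>0$. Hence the chord of $\Ob$ through $x\in\Omega$ in this direction is $\{x+te:-t_1\le t\le t_2\}$, with $t_1\le C\ell_i(x)$ and $t_2\le C\ell_j(x)$. The function $w(x+te)+C(t+t_1)(t-t_2)$ is convex and vanishes at both ends, so $w(x)\le Ct_1t_2$. For the last claim, use two facets containing a point of $\Gamma_{n-2}$ nearest to $x$.
\end{proof}

\begin{lemma}\label{bdry}
For every $z\in\partial\Omega$ there is an affine function $L_z$ with
\begin{equation}\label{two}
c|x-z|^2\le u-L_z\le C|x-z|^2\qquad\text{in }\Ob.
\end{equation}
If $d(z)>0$, there is also a quadratic polynomial $P_z$ with $cI\le D^2P_z\le CI$, $\det D^2P_z=f(z)$ and
\begin{equation}\label{Pz}
|u-P_z|\le Cd(z)^{-\beta}|x-z|^{2+\beta}\qquad\text{in }\Ob.
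\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the affine function tangent to $\uu$ at $z$, and $r=|x-z|$. By Lemma \ref{chord},
\begin{equation}\label{T}
cr^2\le u-T\le C(r^2+d(z)^2).
\end{equation}
If $d(z)=0$, take $L_z=T$. Otherwise $z$ lies on a single facet $F_i$, and \eqref{dist} gives $\ell_j(z)\ge h:=cd(z)$ for all $j\ne i$. So $\Omega_h(z)$ is a half ball. Put $L_z=T+\sigma\ell_i$, where $\sigma\ge0$ is the largest number for which $u\ge L_z$ in $\Omega$. Evaluating \eqref{T} at $z+h\nu_i$ gives $\sigma\le Ch$, and so
\begin{equation}\label{L}
cr^2-Ch\,\ell_i\le u-L_z\le C(r^2+h^2).
\end{equation}

Rotate so that $\nu_i=e_n$, and apply Theorem B to $v(\xi)=h^{-2}(u-L_z)(z+h\xi)$. Hypothesis (i) follows from the maximality of $\sigma$, since a local supporting plane of a convex function is a global one. On the flat part of $\partial B^+$, $v$ is the rescaling of $\uu-T=\varphi-T$, which gives (ii) there and (iii). On the spherical part, (ii) follows from \eqref{L}.

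Scaling back, we obtain \eqref{Pz} and \eqref{two} for $r\le c_1h$, with $c_1$ small. For $r\ge c_1h$ we have $0\le u-L_z\le Cr^2$ by \eqref{L}, which gives \eqref{Pz} and the upper bound in \eqref{two}. In the same range, convexity along rays from $z$ gives $u-L_z\ge chr$, while \eqref{L} gives $u-L_z\ge cr^2-Chr$. Adding a large multiple of the former inequality to the latter yields the lower bound.
\end{proof}

\begin{prop}\label{C11}
We have $u\in C^2(\Omega)$ and $cI\le D^2u\le CI$; in particular $u\in C^{1,1}(\Ob)$. The second order Taylor polynomial $P_x$ of $u$ at $x\in\Omega$ satisfies
\begin{equation}\label{Px}
|u-P_x|\le Cd(x)^{-\beta}|\cdot-x|^{2+\beta}\qquad\text{in }\Ob.
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$. Let $z_0$ be a nearest boundary point, $\delta=|x-z_0|$, and let $L$ be a supporting affine function of $u$ at $x$.

\emph{Step 1. The Hessian bound.} Let $z\in\partial\Omega$. By \eqref{two}, the affine function $L-L_z$ is at least $c|x-z|^2$ at $x$, and at most $Ct^2|x-z|^2$ at $z+t(x-z)$ for $0<t<1$. Its value at $z$ is $-(u-L)(z)$. Hence $(1-t)(u-L)(z)\ge(ct-Ct^2)|x-z|^2$, and a fixed small $t$ gives
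\[
u-L\ge c_2\delta^2\qquad\text{on }\partial\Omega.
\]
Next, $L-L_{z_0}$ is nonnegative at $x$ and at most $C\delta^2$ in $B_\delta(x)$, so $|L-L_{z_0}|\le C\delta(\delta+|\cdot-x|)$. By \eqref{two} at $z_0$, the function $v(\xi)=\delta^{-2}(u-L)(x+\delta\xi)$ therefore satisfies
\[
c|\xi|^2-C\le v\le C(1+|\xi|^2).
\]
As $v(0)=0$, convexity gives $v\le C|\xi|$ in $B_1$. Thus $S=\{v<c_2/2\}$ is compactly contained in the rescaled domain, and $B_c\subset S\subset B_C$. Theorem C and the equation give, for a constant $\rho\in(0,1)$,
\begin{equation}\label{int}
cI\le D^2u\le CI,\qquad[D^2u]_{C^\beta}\le C\delta^{-\beta}\qquad\text{in }B_{\rho\delta}(x).
\end{equation}

\emph{Step 2. Proof of \eqref{Px}.} If $\delta\ge d(x)/2$, it follows from \eqref{int} in $B_{\rho\delta}(x)$, and from the global Hessian bound elsewhere. If $\delta<d(x)/2$, then $d(z_0)\ge d(x)/2$. The function $V=u-P_{z_0}$ solves
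\[
a^{kl}V_{kl}=f-f(z_0),\qquad(a^{kl})=\int_0^1\operatorname{cof}\big((1-t)D^2P_{z_0}+tD^2u\big)\,dt.
\]
By \eqref{int} and \eqref{Pz}, the interior Schauder estimate \cite[Theorem 6.2]{GT} gives
\[
|V|+\delta|DV|+\delta^2|D^2V|+\delta^{2+\beta}[D^2V]_{C^\beta}\le Cd(x)^{-\beta}\delta^{2+\beta}\qquad\text{in }B_{\rho\delta/2}(x).
\]
This proves \eqref{Px} in that ball. Outside it, write $u-P_x=V-(P_x-P_{z_0})$. The first term is controlled by \eqref{Pz}. The second is the Taylor polynomial of $V$ at $x$, which is controlled by the last display.
\end{proof}

\section{Barriers along a ridge}\label{S3}

For a symmetric matrix $A$, put $\Phi(A)=(\det A)^{1/n}$ if $A>0$, and $\Phi(A)=0$ otherwise. Then $\Phi$ is continuous and nondecreasing. On positive definite matrices it is concave and homogeneous of degree one, hence superadditive. Our equation reads $\Phi(D^2u)=f^{1/n}$.

We use comparison in the following form. Let $D\subset\Omega$ be open and $U\in C^2(D)\cap C(\overline D)$. If $\Phi(D^2U)<f^{1/n}$ in $D$ and $u\le U$ on $\partial D$, then $u\le U$ in $D$, because $D^2u\le D^2U$ at an interior maximum of $u-U$. The same holds with all inequalities reversed. No convexity of $U$ is required.

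Fix a ridge $G=F_i\cap F_j$ and put
\[
q=\ell_i\ell_j,\qquad E=D^2q=\nu_i\otimes\nu_j+\nu_j\otimes\nu_i.
\]
Let $y\in G$, $A=D^2\uu(y)$, $\theta=\theta_G(A)$ and $m=|A^{-1/2}\nu_i|\,|A^{-1/2}\nu_j|$. The nonzero eigenvalues of $A^{-1/2}EA^{-1/2}$ are $m(\pm1-\cos\theta)$, so
\begin{equation}\label{det}
\det(A+tE)=\det A\,\big(1-2mt\cos\theta-m^2t^2\sin^2\theta\big).
\end{equation}
This quadratic in $t$ is strictly concave and at least $f(y)$ at $t=0$. On the interval where it is positive, $A+tE>0$. Let $\tau(y)\ge0$ be the \emph{larger root} of $\det(A+tE)=f(y)$. Then $\tau$ is continuous on $G$, and
\begin{gather}
\Phi(A+tE)>f^{1/n}(y)\ \text{ if }0<t<\tau(y),\qquad\Phi(A+tE)<f^{1/n}(y)\ \text{ if }t>\tau(y),\label{sign}\\
\tau(y)=0\iff\det A=f(y)\ \text{ and }\ \theta\le\pi/2.\label{zero}
\end{gather}

Now let $r=|x-y|$ and let $\psi$ be a quadratic form in $x-y$, such as $q$. For $0<\gamma\le1$ we have $r|Dr^\gamma|+r^2|D^2r^\gamma|\le C_n\gamma r^\gamma$, and the product rule gives
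\begin{equation}\label{prod}
|D^2(r^\gamma\psi)-r^\gamma D^2\psi|\le C_n\gamma\,r^\gamma|D^2\psi|.
\end{equation}
Consequently, for $0<r\le R$,
\begin{equation}\label{g}
g(r)=a+(b-a)(r/R)^\gamma\quad\text{satisfies}\quad|D^2(g\psi)-gD^2\psi|\le C_n\gamma\,|b-a|\,|D^2\psi|.
\end{equation}

\begin{lemma}\label{upper}
For every $y\in G$, including the points of $G\cap\Gamma_{n-3}$,
\[
\limsup_{\Omega\ni x\to y}\frac{w(x)}{q(x)}\le\tau(y).
\]
\end{lemma}

\begin{proof}
Let $a>\tau(y)$. By Lemma \ref{chord} there is $b>a$ with $w\le bq$. By \eqref{sign}, $\Phi(A+tE)<f^{1/n}(y)$ for all $t$ in the compact interval $[a,b]$. Hence, by \eqref{g} and continuity, $U=\uu+g(r)q$ satisfies $\Phi(D^2U)<f^{1/n}$ in $\Omega_R(y)$ if $R$ and $\gamma$ are small. On the boundary of $\Omega_R(y)$ we have $u\le U$, since $w=0$ on $\partial\Omega$ and $g(R)=b$. So $w\le g(r)q$ in $\Omega_R(y)$, and $g(r)\to a$ as $r\to0$.
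\end{proof}

\section{$C^2$ regularity up to the $(n-2)$-faces}\label{S4}

With $(u^{kl})=(D^2u)^{-1}$, the inequality of arithmetic and geometric means gives $u^{kl}w_{kl}=n-u^{kl}\uu_{kl}\le0$. By the strong maximum principle, either $w\equiv0$ or $w>0$ in $\Omega$. Theorem \ref{T1} is trivial in the first case, so in this section we assume $w>0$.

\begin{lemma}\label{lower}
For every $y_0\in G\setminus\Gamma_{n-3}$,
\[
\liminf_{\Omega\ni x\to y_0}\frac{w(x)-\tau(y_0)q(x)}{d(x)^2}\ge0.
\]
\end{lemma}

\begin{proof}
We may assume $\tau(y_0)>0$. Let $0<a<\tau(y_0)$. By \eqref{sign}, for any small $\eta>0$ the inequality
\begin{equation}\label{strict}
\Phi\big(D^2\uu(x)+t(E-2\eta I)\big)>f^{1/n}(x)
\end{equation}
holds for $t=a$ and $x=y_0$. Choose $R$ so that it holds for $t=a$ on $K=\Ob\cap\overline{B_{2R}(y_0)}$, and so that $K$ meets no facet other than $F_i,F_j$. Since $\Phi(D^2\uu)\ge f^{1/n}$, concavity gives \eqref{strict} for all $x\in K$ and $0<t\le a$.

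The set $K\cap\{q\ge\eta R^2\}$ is a compact subset of $\Omega$, so $w\ge bq$ on it for some $b\in(0,a)$. For $y\in G\cap B_R(y_0)$ put
\[
U_y=\uu+g(r)(q-\eta r^2),\qquad r=|x-y|.
\]
Since \eqref{strict} holds on the compact set $K\times[b,a]$, by \eqref{g} we can fix $\gamma$, independent of $y$, such that $\Phi(D^2U_y)>f^{1/n}$ in $\Omega_R(y)$. At a boundary point of $\Omega_R(y)$ where $q\le\eta r^2$, we have $U_y\le\uu\le u$. This covers the points on $\partial\Omega$, where $q=0$. At any other boundary point, $r=R$ and $q>\eta R^2$, so $U_y\le\uu+bq\le u$. Therefore $U_y\le u$ in $\Omega_R(y)$.

Given $x\in\Omega$ close to $y_0$, take for $y$ a point of $\Gamma_{n-2}$ nearest to $x$. Then $y\in G\cap B_R(y_0)$, $r=d(x)$ and $q(x)\le d(x)^2$. Hence
\[
\frac{w-\tau(y_0)q}{d^2}\ge g(d)-\tau(y_0)-\eta\,g(d)\longrightarrow a-\tau(y_0)-\eta a\qquad\text{as }x\to y_0.
\]
Let $\eta\to0$ and then $a\to\tau(y_0)$.
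\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, first assertion]
By Proposition \ref{C11} and Lemma \ref{interp}(a), we have $u\in C^{1,1}(\Ob)\cap C^2(\Ob\setminus\Gamma_{n-2})$. Let $y\in G\setminus\Gamma_{n-3}$. Since $q\le d^2$ near $y$, Lemmas \ref{upper} and \ref{lower} give $u=\uu+\tau(y)q+o(d^2)$ as $x\to y$. By Lemma \ref{interp}(b),
\begin{equation}\label{limit}
\lim_{\Omega\ni x\to y}D^2u(x)=D^2\uu(y)+\tau(y)E.
\end{equation}
So $D^2u$ has a limit at every point of $\Ob\setminus\Gamma_{n-3}$, and thus extends continuously to this set.
\end{proof}

\section{$C^2$ regularity up to the $(n-k)$-faces, $3\le k\le n$}\label{S5}

At a point of $\Gamma_{n-3}$, the second order Taylor polynomial of $\uu-\varphi$ vanishes on three distinct hyperplanes, so it is zero. Thus
\begin{equation}\label{same}
D^2\uu=D^2\varphi\qquad\text{on }\Gamma_{n-3}.
\end{equation}
By \eqref{zero}, conditions (C1) and (C2) together say exactly that
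\begin{equation}\label{tau0}
\tau=0\quad\text{on }G\cap\Gamma_{n-3},\quad\text{for every ridge }G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}, second assertion]
Let $y\in\Gamma_{n-3}$. If $x$ is close to $y$, a point of $\Gamma_{n-2}$ nearest to $x$ lies on one of the finitely many ridges through $y$, and $q(x)\le d(x)^2$ for that ridge. By Lemma \ref{upper} and \eqref{tau0}, $0\le w\le o(d^2)$ as $x\to y$. Lemma \ref{interp}(b) gives $D^2u(x)\to D^2\uu(y)$. Hence $u\in C^2(\Ob)$.
\end{proof}

\begin{remark}
The necessity of (C1) and (C2), shown in \cite{HS}, also follows. Suppose $u\in C^2(\Ob)$ and $u\not\equiv\uu$. As in \eqref{same}, $D^2u=D^2\uu$ on $\Gamma_{n-3}$. Then \eqref{limit} and the continuity of $\tau$ force \eqref{tau0}.
\end{remark}

\section{$C^{2,\alpha}$ regularity up to $\partial\Omega$}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypotheses, \eqref{same} and compactness give $\varepsilon_0>0$, and \eqref{tau0} holds. Constants may now depend on a lower bound for $\varepsilon_0$ as well. Fix a ridge $G=F_i\cap F_j$. For $y\in G$, let $Q_y$ be the second order Taylor polynomial of $\uu$ at $y$, and put
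\[
P_y=Q_y+\tau(y)q,\qquad H(y)=D^2P_y,\qquad r=|x-y|.
\]
Then $\Phi(H(y))=f^{1/n}(y)$. Since $H(y)>0$ and $E$ has a negative eigenvalue, $\tau\le C$; hence $cI\le H\le CI$. By Lemma \ref{interp}(c), it suffices to bound $|u-P_y|$ by a uniform multiple of $r^{2+\gamma}$ for some $\gamma>0$.

\emph{Step 1. The matrix $H$.} In \eqref{det} we have $c\le m\le C$, and either $\det A\ge f(y)+\varepsilon_0$ or $\theta\le\pi/2-\varepsilon_0$. In both cases there are small constants $t_0,c_0>0$ with
\begin{equation}\label{gap}
\Phi\big(D^2\uu(y)-t_0E\big)\ge f^{1/n}(y)+2c_0\qquad\text{for all }y\in G.
\end{equation}

We deduce that $[H]_{C^\beta(G)}\le C$. Take affine coordinates with $x_1=\ell_i$ and $x_2=\ell_j$, which multiplies $f$ by a constant. Every entry of $H$ other than $H_{12}=H_{21}$ is a second derivative of $\varphi$ along $F_i$ or $F_j$. So $H_{12}$ is the larger root of a quadratic equation, $\det H=f$, with $C^\beta$ coefficients. The leading coefficient is $-\det(H_{kl})_{k,l\ge3}\le-c$, and by \eqref{gap} the roots are at least $t_0$ apart. The quadratic formula gives the claim.

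\emph{Step 2. The boundary values.} We show that
\begin{equation}\label{bv}
|u-P_y|\le C_1r^{2+\beta}\qquad\text{on }\partial\Omega.
\end{equation}
On $F_i$ and $F_j$ this is Taylor's formula for $\varphi$, since $q=0$ there. Let $x\in F_k$ with $k\ne i,j$, so that $\ell_k(y)\le r$. By \eqref{dist}, either $r\ge c$, and \eqref{bv} is trivial, or there is $z\in G\cap F_k$ with $|z-y|\le Cr$. In the latter case $P_z=Q_z$ by \eqref{tau0}, so $|u-P_z|(x)\le Cr^{2+\beta}$ by Taylor's formula on $F_k$.

At $y$, the polynomial $P_y-P_z$ has value $O(r^{2+\beta})$ and gradient $O(r^{1+\beta})$. This follows from Taylor's formula for $\varphi$ on $F_i$ and $F_j$, whose directions together span $\R^n$. Its Hessian is $O(r^\beta)$ by Step 1. Hence $|P_y-P_z|(x)\le Cr^{2+\beta}$, and \eqref{bv} follows.

\emph{Step 3. The barriers.} Write $H=H(y)$, $\mu=(r/R)^\gamma$, and
\[
U^\pm=P_y\pm\mu\big((\tau(y)+t_0)q+\gamma r^2\big).
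\]
Since $(\tau(y)+t_0)E=H-(D^2\uu(y)-t_0E)$, estimate \eqref{prod} shows that
\[
D^2U^\pm=H\pm\mu(H-A'),\qquad\text{where }\big|A'(x)-(D^2\uu(y)-t_0E)\big|\le C\gamma.
\]
By \eqref{gap} we can fix $\gamma\in(0,\beta)$ such that $\Phi(A')\ge\Phi(H)+c_0$. Then we fix $R$, independent of $y$, so small that on $\Ob\setminus\{y\}$
\begin{equation}\label{R}
c_0\mu>|f^{1/n}-f^{1/n}(y)|,\qquad\gamma\mu\ge C_1r^\beta,\qquad\uu\ge Q_y-\gamma r^2\ \text{ if }r\le R.
\end{equation}
Only the last requirement involves the modulus of continuity of $D^2\uu$. By \eqref{bv} and \eqref{R}, $U^-\le u\le U^+$ on $\partial\Omega$.

We have $D^2U^++\mu A'=(1+\mu)H$. Where $D^2U^+>0$, superadditivity therefore gives $\Phi(D^2U^+)\le\Phi(H)-c_0\mu<f^{1/n}$. Elsewhere $\Phi(D^2U^+)=0$. Hence $u\le U^+$ in $\Omega$.

In $\Omega_R(y)$ we have $\mu<1$, so concavity gives $\Phi(D^2U^-)\ge\Phi(H)+c_0\mu>f^{1/n}$. Where $r=R$, we have $U^-=Q_y-t_0q-\gamma R^2\le\uu\le u$. Hence $u\ge U^-$ in $\Omega_R(y)$.

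Thus $|u-P_y|\le CR^{-\gamma}r^{2+\gamma}$ for $r\le R$. This also holds for $r\ge R$, because $|u-P_y|\le Cr^2$ by \eqref{T}. Lemma \ref{interp}(c) now proves the theorem, with $\alpha=\beta\gamma/(2+\beta+\gamma)$.
\end{proof}

The modulus of continuity of $D^2\uu$ cannot be removed from the estimate. We show this with the boundary data of \cite[Remark 4.3]{HS}; the underlying instability was found in \cite{LS}.

\begin{example}\label{ex}
Let $\Omega=(0,1)^2$, $f=3/4$ and $\varphi_\varepsilon=\frac12|x|^2-(\frac12-\varepsilon)x_1x_2$, where $0<\varepsilon<\frac12$. Each $\varphi_\varepsilon$ is a strict sub-solution. By Theorem \ref{T1} and Proposition \ref{C11}, the solutions $u_\varepsilon$ are bounded in $C^2(\Ob)$. By \eqref{limit}, $\partial_{12}u_\varepsilon(0)=1/2$, and $\theta_G(D^2u_\varepsilon)=\pi/3$ at all four vertices. So the choice $\uu=u_\varepsilon$ satisfies (C5), with $\varepsilon_0=\pi/6$ and bounded data. On the other hand, $\varphi_0$ solves the equation, so $|u_\varepsilon-\varphi_0|\le\varepsilon$ by comparison. Since $\partial_{12}\varphi_0=-1/2$, the family $u_\varepsilon$ is unbounded in $C^{2,\alpha}(\Ob)$ for every $\alpha>0$.
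\end{example}

\section{Appendix}

The next lemma turns bounds on $u$ into bounds on its Hessian. It does not use the equation.

\begin{lemma}\label{interp}
Let $u\in C^2(\Omega)$ satisfy \eqref{Px} for every $x\in\Omega$.
\begin{itemize}
\item[(a)] For $x,x'\in\Omega$ we have $|D^2u(x)-D^2u(x')|\le C\big(|x-x'|/\min\{d(x),d(x')\}\big)^\beta$.
\item[(b)] If $y\in\Gamma_{n-2}$, $U\in C^2(\Ob)$ and $u-U=o(d^2)$ as $x\to y$, then $D^2u(x)\to D^2U(y)$.
\item[(c)] Let $0<\gamma<1$. Suppose that for each $y\in\Gamma_{n-2}$ there is a quadratic polynomial $P_y$ with $|u-P_y|\le M|\cdot-y|^{2+\gamma}$ in $\Omega$, where $M\ge1$. Then $[D^2u]_{C^\alpha(\Omega)}\le CM$ for $\alpha=\beta\gamma/(2+\beta+\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\Ob$ and $0<r\le\diam\Omega$, convexity shows that $\Omega_r(x)$ contains a ball of radius $cr$. So every quadratic polynomial $Q$ satisfies
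\begin{equation}\label{poly}
|D^2Q|\le Cr^{-2}\sup_{\Omega_r(x)}|Q|.
\end{equation}

(a) Apply \eqref{poly} to $P_x-P_{x'}$ with $r=|x-x'|$.

(b) Fix $s\in(0,1)$. On $\Omega_{sd(x)}(x)$, the Taylor polynomials of $u$ and $U$ at $x$ differ by at most $(Cs^{2+\beta}+o(1))d(x)^2$ as $x\to y$. By \eqref{poly}, $\limsup_{x\to y}|D^2u(x)-D^2U(x)|\le Cs^\beta$. Let $s\to0$.

(c) Put $\kappa=\beta\gamma/(2+\beta)$. Let $y\in\Gamma_{n-2}$ be nearest to $x$, and $s=(d(x)/\diam\Omega)^{\gamma/(2+\beta)}$. Using \eqref{poly} on $\Omega_{sd(x)}(x)$, we get
\[
|D^2u(x)-D^2P_y|\le Cs^\beta+CMs^{-2}d(x)^\gamma\le CMd(x)^\kappa.
\]
Also by \eqref{poly}, $|D^2P_y-D^2P_{y'}|\le CM|y-y'|^\gamma$ for $y,y'\in\Gamma_{n-2}$. With $r=|x-x'|$ and $t=\min\{d(x),d(x')\}$, these two bounds and (a) give
\[
|D^2u(x)-D^2u(x')|\le CM\min\{(t+r)^\kappa,(r/t)^\beta\}.
\]
Use the first entry if $t\le r^{\beta/(\beta+\kappa)}$ and the second otherwise. The result is $CMr^{\beta\kappa/(\beta+\kappa)}=CMr^\alpha$.
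\end{proof}

\begin{thebibliography}{99}

\bibitem{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{G} B. Guan, \emph{The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4955--4971.

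\bibitem{GS} B. Guan and J. Spruck, \emph{Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. \textbf{138} (1993), 601--624.

\bibitem{HS} G. Huang and W. Shen, \emph{Global regularity for the Dirichlet problem of Monge-Amp\`ere equation in convex polytopes}, arXiv:2504.12987 (2025).

\bibitem{LS} N. Q. Le and O. Savin, \emph{Global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on polygonal domains in the plane}, Amer. J. Math. \textbf{145} (2023), 221--249; arXiv:1910.03541.

\bibitem{M} K. Miller, \emph{Barriers on cones for uniformly elliptic operators}, Ann. Mat. Pura Appl. \textbf{76} (1967), 93--105.

\bibitem{S} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation}, J. Amer. Math. Soc. \textbf{26} (2013), 63--99; arXiv:1101.5436.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

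\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations}, Ann. of Math. \textbf{167} (2008), 993--1028.

\end{thebibliography}

\end{document}
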